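\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Localization of homogeneous Fourier multipliers]
{Localization of homogeneous Fourier multipliers and reverse
Littlewood-Paley inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sato's weighted version of H\"ormander's theorem on
inverting homogeneous Fourier multipliers. A partition of unity and Taylor's
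series replace the smoothing of the symbol, the spectral radius estimates and
the integration over a variable contour. The reverse inequalities for
Littlewood-Paley functions follow, and we show that two of their hypotheses
can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

For $\psi\in L^1(\R^n)$ with integral zero, put
$\psi_t(x)=t^{-n}\psi(x/t)$ and form the square functions
\[
g_\psi(f)=\left(\int_0^\infty|f*\psi_t|^2\,\frac{dt}{t}\right)^{1/2},
\qquad
\Delta_\psi(f)=\left(\sum_{k\in\Z}|f*\psi_{2^k}|^2\right)^{1/2}.
\]
One way to bound them from below is to invert an operator $T_m$, where
$\widehat{T_mf}=m\hat f$ for $f\in L^2$,
$\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$, and
\begin{equation}\label{symbols}
m(\xi)=\int_0^\infty|\hat\psi(t\xi)|^2\,\frac{dt}{t}
\qquad\text{or}\qquad
m(\xi)=\sum_{k\in\Z}|\hat\psi(2^k\xi)|^2,
\end{equation}
respectively. These symbols need not be differentiable, so Mikhlin's theorem
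is not available for $1/m$. H\"ormander \cite{H} showed that continuity
is enough.

\begin{known}\label{A}
Let $m$ be homogeneous of degree $0$, and continuous and without zeros on the
unit sphere. If $T_m$ is bounded on every $L^p$, $1<p<\infty$, then so is
$T_{1/m}$.
\end{known}

Sato \cite{Sa} extended this to weighted spaces. We state his results in his
notation. For $1<p<\infty$ and a weight $w$, the space $L^p_w=L^p(w)$ has the
norm $\|f\|_{p,w}=(\int|f|^pw\,dx)^{1/p}$. The class $M^p(w)$ consists of the
$m\in L^\infty$ such that $\|T_mf\|_{p,w}\le C\|f\|_{p,w}$ on
$L^2\cap L^p_w$, and $\|m\|_{M^p(w)}$ is the least such $C$. Muckenhoupt's
condition $w\in A_p$ reads
\[
\sup_B\left(\frac1{|B|}\int_Bw\right)
\left(\frac1{|B|}\int_Bw^{-1/(p-1)}\right)^{p-1}<\infty,
\]
where $B$ runs through all balls. A \emph{$(w,p)$ set} is a rectangle
\[
U=(p-\sigma,p+\sigma)\times[1,1+\tau),\qquad 0<\sigma<p-1,\quad\tau>0,
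\]
such that $w^s\in A_r$ whenever $(r,s)\in U$. We call $m$
\emph{dyadically homogeneous} (of degree $0$) if $m(2\xi)=m(\xi)$ for
$\xi\ne0$, and we write $B_0=\{1\le|\xi|\le2\}$. The main theorem of \cite{Sa}
is the following (\cite[Theorem 2.5]{Sa}).

\begin{known}\label{B}
Let $1<p<\infty$, $w\in A_p$ and let $U$ be a $(w,p)$ set. Let $m$ be
dyadically homogeneous, continuous and without zeros on $B_0$, and let
$m\in M^r(w^s)$ for all $(r,s)\in U$. Then $\varphi(m)\in M^p(w)$ for every
$\varphi$ holomorphic in $\mathbb C\setminus\{0\}$.
\end{known}

From it he derived the next result (\cite[Theorems 2.9 and 3.5]{Sa}), in which
$r'=r/(r-1)$.

\begin{known}\label{C}
Let $p,w,U$ be as in Theorem \ref{B}. Let $G_\psi$ be $g_\psi$ or
$\Delta_\psi$, and assume that
\begin{enumerate}
\item[(1)] $G_\psi$ is bounded on $L^r(w^s)$ for all $(r,s)\in U$;
\item[(2)] $G_\psi$ is bounded on $L^{r'}(w^{-sr'/r})$ for all $(r,s)\in U$;
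\item[(3)] the corresponding symbol $m$ in \eqref{symbols} is continuous
on $B_0$;
\item[(4)] $m$ has no zeros on $B_0$.
\end{enumerate}
Then $\|f\|_{p,w}\le C\|G_\psi(f)\|_{p,w}$ for $f\in L^p_w$.
\end{known}

The proof of Theorem \ref{B} in \cite{Sa} begins, as in \cite{H}, by
averaging $m$ to obtain smooth approximations $m_j$; the averages are taken
over $O(n)$ and over dilations. Weighted norms are not invariant under these
transformations, so the averaging gives no uniform multiplier bound for $m_j$.
Instead, the derivatives of all the powers $m_j^k$ are estimated. This bounds
the spectral radius of $m_j$, and then, by subadditivity and interpolation,
that of $m-m_j$. Finally, $\varphi(m)$ is expanded by means of a Cauchy
integral over a circle centered at $m_j(\xi)$, and the coefficients, which are
functions of $\xi$, are estimated uniformly as multipliers. The later
non-isotropic version \cite[Theorem 2.3]{Sa2} is proved along the same lines,
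and we know of no other proof.

In Section 2 we prove Theorem \ref{B} without these constructions, for any
$\varphi$ holomorphic near the range of $m$. The idea is to compare $m$ with a
constant $c$ on the support of a smooth cutoff $\chi$, and to estimate
$\chi\,(m-c)^k$ by interpolation. Since $\chi$ is not raised to the $k$th
power, its multiplier norm, however large, has no effect on the convergence
of a power series in $m-c$. We quote only two classical results, both of which
are also used in \cite{Sa}: the Stein-Weiss interpolation theorem and the
weighted Mikhlin theorem. The latter is applied to finitely many cutoffs, and
no information on its constant is needed.

Reducing to local power series is the method of Wiener \cite{W} and
L\'evy \cite{L} for absolutely convergent Fourier series. The use of
interpolation with $L^2$ to exploit uniform smallness of a symbol is found in
\cite[Theorem 1.16]{H} (see also \cite{K}). Its weighted form, inequality
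\eqref{interp} below, is \cite[Proposition 2.2]{Sa}; we include the
derivation. Our contribution is the way these two ideas are combined in
\eqref{key}.

In Section 3 we deduce Theorem \ref{C}, treating $g_\psi$ and $\Delta_\psi$
together. We then show that its hypotheses (2) and (3) are superfluous
(Theorem \ref{strong}).

\section{Holomorphic functions of homogeneous Fourier multipliers}

The two results we quote are as follows. For the first see \cite{SW} or
\cite[Section 5.5]{BL}, and for the second see \cite{KW}.

\begin{known}\label{D}
Let $1<r<\infty$, $0<\theta<1$, $1/p=(1-\theta)/2+\theta/r$, and let $v$ be a
weight. If a linear operator on $L^2+L^r_v$ has norm at most $N_0$ on $L^2$
and at most $N_1$ on $L^r_v$, then it has norm at most
$N_0^{1-\theta}N_1^\theta$ on $L^p(v^{\theta p/r})$.
\end{known}

\begin{known}\label{E}
Let $\chi\in C^\infty(\R^n\setminus\{0\})$ and suppose that
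$|\xi|^{|\gamma|}\partial^\gamma\chi(\xi)$ is bounded for each multi-index
$\gamma$. Then $\chi\in M^r(v)$ for $1<r<\infty$ and $v\in A_r$.
\end{known}

Theorem \ref{E} covers every dyadically homogeneous
$\chi\in C^\infty(\R^n\setminus\{0\})$, since
$|\xi|^{|\gamma|}\partial^\gamma\chi(\xi)$ then takes all its values on the
compact set $B_0$.

We also use two immediate properties of multiplier norms. They are
submultiplicative, because $T_{ab}=T_aT_b$. Moreover,
\begin{equation}\label{sum}
\Bigl\|\sum_ka_k\Bigr\|_{M^p(w)}\le\sum_k\|a_k\|_{M^p(w)}
\qquad\text{if $\sum_ka_k$ converges in $L^\infty$.}
\end{equation}
Indeed, for $f\in L^2\cap L^p_w$ the series $\sum_kT_{a_k}f$ converges in
$L^2$, and Fatou's lemma applies to an almost everywhere convergent
subsequence of its partial sums.

Theorem \ref{B} is the case $\Omega=\mathbb C\setminus\{0\}$ of the next
result.

\begin{theorem}\label{main}
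Let $1<p<\infty$, $w\in A_p$ and let $U$ be a $(w,p)$ set. Let $m$ be
dyadically homogeneous and continuous on $B_0$, and let $m\in M^r(w^s)$ for
all $(r,s)\in U$. If $\varphi$ is holomorphic in an open set
$\Omega\supset m(B_0)$, then $\varphi(m)\in M^p(w)$.
\end{theorem}

\begin{proof}
For $\theta<1$ close to $1$, define $r$ and $s$ by
\[
\frac1p=\frac{1-\theta}2+\frac\theta r,\qquad
\frac1s=\frac{\theta p}r=1-\frac{p(1-\theta)}2 .
\]
Then $s>1$, and $(r,s)\to(p,1)$ as $\theta\to1$. Fix $\theta$ so that
$(r,s)\in U$, and put $v=w^s\in A_r$. Since $v^{\theta p/r}=w$, Plancherel's
theorem and Theorem \ref{D} give
\begin{equation}\label{interp}
\|a\|_{M^p(w)}\le\|a\|_\infty^{1-\theta}\|a\|_{M^r(v)}^\theta,
\qquad a\in M^r(v).
\end{equation}

The set $K=m(B_0)$ is compact. Take $\rho>0$ such that
$\{z:\dist(z,K)\le\rho\}\subset\Omega$, and let $A$ be the maximum of
$|\varphi|$ on this set. Put $L=\|m\|_{M^r(v)}+\max_{c\in K}|c|$, so that
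$\|m-c\|_{M^r(v)}\le L$ for all $c\in K$. Choose $\delta\in(0,\rho/2)$ with
\[
\delta^{1-\theta}L^\theta\le\rho/2 .
\]

The function $m$ is continuous on each closed annulus $2^lB_0$, $l\in\Z$, and
hence on $\R^n\setminus\{0\}$. By compactness of $B_0$, there are
$c_1,\dots,c_N\in K$ and non-negative
$b_1,\dots,b_N\in C_0^\infty(\R^n\setminus\{0\})$ such that $\sum_jb_j>0$ on
$B_0$ and $|m-c_j|\le\delta$ on $\supp b_j$. For $\xi\neq0$ set
\[
\beta_j(\xi)=\sum_{l\in\Z}b_j(2^l\xi),\qquad
\chi_j=\frac{\beta_j}{\beta_1+\dots+\beta_N}.
\]
The sums are locally finite and the denominator is positive. So the $\chi_j$
form a smooth, dyadically homogeneous partition of unity on
$\R^n\setminus\{0\}$, and $\chi_j\in M^r(v)$ by Theorem \ref{E}. By the
homogeneity of $m$, we have $|m-c_j|\le\delta$ wherever $\chi_j\ne0$. Thus
\eqref{interp} yields, for every $k\ge0$,
\begin{equation}\label{key}
\|\chi_j(m-c_j)^k\|_{M^p(w)}
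\le\delta^{k(1-\theta)}\bigl(\|\chi_j\|_{M^r(v)}L^k\bigr)^\theta
\le\|\chi_j\|_{M^r(v)}^\theta\,(\rho/2)^k .
\end{equation}

Expanding $\varphi$ in its Taylor series at each $c_j$, we obtain
\[
\varphi(m)=\sum_{j=1}^N\sum_{k=0}^\infty
\frac{\varphi^{(k)}(c_j)}{k!}\,\chi_j(m-c_j)^k .
\]
By Cauchy's inequalities the $k$th coefficient has modulus at most
$A\rho^{-k}$. As $\delta<\rho/2$, the series converges uniformly on
$\R^n\setminus\{0\}$, and \eqref{sum} and \eqref{key} give
\[
\|\varphi(m)\|_{M^p(w)}\le2A\sum_{j=1}^N\|\chi_j\|_{M^r(v)}^\theta<\infty .
\qedhere
\]
\end{proof}

Taking $w=1$ and $\varphi(z)=1/z$, we recover Theorem \ref{A}. We also get
\cite[Corollary 2.6]{Sa}.

\begin{corollary}\label{inverse}
Let $m$ be dyadically homogeneous, and continuous and without zeros on $B_0$.
If $m\in M^p(w)$ for all $p\in(1,\infty)$ and all $w\in A_p$, then the same is
true of $1/m$.
\end{corollary}

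\begin{proof}
If $w\in A_p$, then $w^{s_0}\in A_{r_0}$ for some $s_0>1$ and $r_0\in(1,p)$
(see \cite[Chap.~IV]{GR}). By H\"older's inequality, $w^s\in A_r$ for
$1\le s\le s_0$ and $r\ge r_0$. So a $(w,p)$ set exists, and
Theorem \ref{main} applies with $\varphi(z)=1/z$.
\end{proof}

\section{Littlewood-Paley functions with continuous and discrete parameters}

Let $\mu$ be either the measure $dt/t$ on $(0,\infty)$ or the counting measure
on $\{2^k:k\in\Z\}$. Then
\[
G_\psi(f)=\left(\int|f*\psi_t|^2\,d\mu(t)\right)^{1/2}
\]
is $g_\psi(f)$ in the first case and $\Delta_\psi(f)$ in the second. As in
\cite{Sa}, boundedness of $G_\psi$ on $L^r_v$ refers to functions in
$L^2\cap L^r_v$. Since $|G_\psi(f)-G_\psi(h)|\le G_\psi(f-h)$, a bounded
$G_\psi$ has a unique continuous extension to $L^r_v$, for which we keep the
same symbol.

The duality argument below is the usual one (compare
\cite[Lemma 2.9]{Sa2}), written for two kernels.

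\begin{proposition}\label{pair}
Let $1<p<\infty$, $w\in A_p$ and let $U$ be a $(w,p)$ set. Let
$\psi,\eta\in L^1(\R^n)$ satisfy
$\sup_{\xi\ne0}\int|\hat\psi(t\xi)\hat\eta(t\xi)|\,d\mu(t)<\infty$, and suppose
that
\begin{equation}\label{mixed}
m(\xi)=\int\hat\psi(t\xi)\overline{\hat\eta(t\xi)}\,d\mu(t)
\end{equation}
is continuous and has no zeros on $B_0$. Suppose also that, for all
$(r,s)\in U$, $G_\psi$ is bounded on $L^r(w^s)$ and $G_\eta$ is bounded on
$L^{r'}(w^{-sr'/r})$. Then
\[
\|f\|_{p,w}\le C\|G_\psi(f)\|_{p,w},\qquad f\in L^p_w .
\]
\end{proposition}

\begin{proof}
For $f,h\in L^2$, the theorems of Plancherel and Fubini and the Schwarz
inequality give
\[
\left|\int T_mf\,\bar h\,dx\right|
=\left|\iint(f*\psi_t)\,\overline{h*\eta_t}\,dx\,d\mu(t)\right|
\le\int G_\psi(f)\,G_\eta(h)\,dx .
\]
Let $(r,s)\in U$ and $v=w^s$. If $\|h\|_{r',v^{-r'/r}}\le1$, the last integral
is at most $C\|G_\psi(f)\|_{r,v}$, by H\"older's inequality and the bound for
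$G_\eta$. The supremum over these $h$ gives
\begin{equation}\label{dual}
\|T_mf\|_{r,v}\le C\|G_\psi(f)\|_{r,v}\le C'\|f\|_{r,v},
\qquad f\in L^2\cap L^r_v .
\end{equation}
Thus $m\in M^r(w^s)$ for all $(r,s)\in U$. Also, $m$ is dyadically homogeneous,
since $\mu$ is invariant under $t\mapsto2t$. Hence $1/m\in M^p(w)$ by
Theorem \ref{main}. Using \eqref{dual} with $(r,s)=(p,1)$, we get
\[
\|f\|_{p,w}=\|T_{1/m}T_mf\|_{p,w}\le C\|T_mf\|_{p,w}
\le C'\|G_\psi(f)\|_{p,w}
\]
for $f\in L^2\cap L^p_w$, and by density for all $f\in L^p_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Proposition \ref{pair} with $\eta=\psi$. The supremum in its statement
equals $\max_{B_0}m$, which is finite by (3).
\end{proof}

This completes the proofs of Theorems \ref{B} and \ref{C}. We can get more by
choosing $\eta$ smooth, as is customary in Calder\'on's reproducing formula.
For this we need the classical weighted Littlewood-Paley inequality (see
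\cite[Chap.~V]{GR} and \cite{RRT}).

\begin{known}\label{F}
If $\hat\eta\in C_0^\infty(\R^n\setminus\{0\})$, then $g_\eta$ and
$\Delta_\eta$ are bounded on $L^r_v$ for $1<r<\infty$ and $v\in A_r$.
\end{known}

\begin{theorem}\label{strong}
Theorem \ref{C} holds without the hypotheses $(2)$ and $(3)$.
\end{theorem}

\begin{proof}
The functions $\xi\mapsto\int_{[1/R,R]}|\hat\psi(t\xi)|^2\,d\mu(t)$ are
continuous and increase with $R$. By (4), the open sets on which they are
positive cover $B_0$. So for some $R>1$ and $c>0$ the integral is at least $c$
on $B_0$. Take a non-negative $\zeta\in C_0^\infty(\R^n\setminus\{0\})$ equal
to $1$ for $1/R\le|\xi|\le2R$, and put
\[
D=\sup_{\xi\ne0}\int\zeta(t\xi)\,d\mu(t)<\infty .
\]
Choose a Schwartz function $\phi$ with $D\|\psi\|_1\|\psi-\phi\|_1\le c/2$, and
define $\eta$ by $\hat\eta=\zeta\hat\phi$.

Then $\int|\hat\psi(t\xi)\hat\eta(t\xi)|\,d\mu(t)\le D\|\psi\|_1\|\phi\|_1$.
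The function $m$ in \eqref{mixed} is continuous on $B_0$, because for
$\xi\in B_0$ its continuous integrand vanishes when $t$ lies outside a fixed
compact subset of $(0,\infty)$. Furthermore,
\[
|m(\xi)|\ge\int|\hat\psi(t\xi)|^2\zeta(t\xi)\,d\mu(t)
-D\|\psi\|_1\|\psi-\phi\|_1\ge c/2,\qquad\xi\in B_0 .
\]
Finally, $w^s\in A_r$ is equivalent to $w^{-sr'/r}\in A_{r'}$, so
Theorem \ref{F} provides the bounds for $G_\eta$. Proposition \ref{pair} now
gives the conclusion.
\end{proof}

\begin{corollary}\label{equiv}
Suppose that $G_\psi$ is bounded on $L^p_w$ for all $p\in(1,\infty)$ and
$w\in A_p$. Suppose that for each $\xi\ne0$ there is $t>0$ in the support of
$\mu$ with $\hat\psi(t\xi)\ne0$. Then, for all these $p$ and $w$,
\[
C^{-1}\|f\|_{p,w}\le\|G_\psi(f)\|_{p,w}\le C\|f\|_{p,w},\qquad f\in L^p_w .
\]
\end{corollary}

\begin{proof}
Since $\hat\psi$ is continuous, condition (4) of Theorem \ref{C} holds. A
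$(w,p)$ set exists by the proof of Corollary \ref{inverse}, so
Theorem \ref{strong} applies.
\end{proof}

\begin{remark}
Corollary \ref{equiv} contains \cite[Theorems 2.10 and 3.6]{Sa}. Conditions on
$\psi$ which ensure the upper bounds assumed in it are given in \cite{Sa0} for
$g_\psi$ and in \cite[Theorem 3.1]{Sa} for $\Delta_\psi$. With those bounds it
yields \cite[Corollaries 2.11 and 3.7]{Sa}, on which the applications to
Sobolev spaces in that paper rest. The continuity of the symbols
\eqref{symbols} no longer has to be checked.
\end{remark}

\end{document}
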